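\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathsf d}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\vac}{|0\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The $b$-conjecture at the orbifold point of the quantum
cohomology of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $b$-conjecture of Goulden and Jackson predicts the signs of the cup
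products of Heisenberg monomials on the Hilbert schemes of points in the
plane. We prove its analogue, for all triples of partitions, in the KdV
limit of the quantum product at $q=-1$. We also prove the predicted
positivity for the quantum product itself on a real interval ending at
$q=-1$, when one of the three partitions has at most two parts larger than
$1$. The original conjecture, which is the case $q=0$, is not settled here.
\end{abstract}

\section{Introduction}

Li, Qin and Wang \cite{LQW} showed that the cup product of Heisenberg
monomials on the Hilbert scheme $\Xn$ of $n$ points on a projective
surface $X$ is governed by universal coefficients, which depend neither on
$X$ nor on $n$. Their work rests on the operators of Nakajima and
Grojnowski \cite{Nak, Gro} and on the calculus of Lehn \cite{Leh}. When
the canonical class $K_X$ vanishes, these coefficients count
factorizations in symmetric groups up to sign \cite{LS, Vas}. For the
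Chern character operators, the terms involving $K_X$ were recently
computed by Li and Shi \cite{LSh} as explicit signed sums.

The signs of the terms involving $K_X$ are the subject of an old
conjecture. Let $X=\C^2$ with its torus action, and put $b=-K_X$ and
$e=-e_X$, where $e_X$ is the equivariant Euler class. The connected triple
intersection numbers of Heisenberg monomials are polynomials
$h_{\lambda\mu\nu}(b,e)$, and at $e=b+1$ they are the coefficients of the
Jack series of Goulden and Jackson (see \cite{Moz}). The
{\em $b$-conjecture} \cite{GJ}, in the refined form of Mozgovoy \cite{Moz},
asserts that their coefficients are nonnegative. Polynomiality and
integrality are known \cite{DF, BD, Moz}. Chapuy and Do\l\k ega \cite{CD}
proved positivity in $b$ after summation over one of the three partitions
with its length fixed. When one partition is a hook, which corresponds to
multiplication by a generator of the Hilbert ring of \cite{LQW}, Thibon
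\cite{Thi} proved positivity up to Euler genus four.

In this paper we study the same question for the quantum product. It
depends on a parameter $q=-\exp(-u)$, and it is the cup product at
$u=\infty$ and the orbifold product at $u=0$. Multiplication by the
boundary divisor is the Hamiltonian of the quantum intermediate long wave
equation \cite{OP, BSTV}. That equation has two well-known limits. The
Benjamin--Ono limit $u\to\infty$ gives the Jack polynomials and the
$b$-conjecture. The KdV limit is $u\to0$ with $\eps=bu$ fixed.

We first prove the analogue of the $b$-conjecture in the KdV limit, for
every $n$ and every triple of partitions (see Theorem~\ref{kdv}). The
coefficient of $\eps^j$ is an integral over the space of covers of $\PP^1$
with the three given profiles and $j$ further simple branch points. The
integrand is the determinant times the permanent of the Bergman kernel at
the $j$ simple ramification points. We also show that a nonzero
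coefficient forces all the higher coefficients allowed by degree and
parity to be nonzero (see Theorem~\ref{nonvanishing}).

This nonvanishing lets us move away from the limit. For a triple
satisfying a realizability condition, the connected quantum correlator has
nonnegative coefficients in $b$ and $e$ for all small $u>0$ (see
Theorem~\ref{interval}). The condition holds, in every genus, when one
partition has at most two parts larger than $1$ and the other two are
arbitrary (see Corollary~\ref{twoparts}). Finally, the KdV limits for all
$n$ fit into one Hilbert ring with nonnegative structure constants (see
Theorem~\ref{stable}). This proves the KdV analogues of the conjectures of
\'Sniady \cite{Sni} and Thibon \cite{Thi}.

These results fall short of the $b$-conjecture. Our intervals are not
effective, and the method does not reach $u=\infty$ (see
Remark~\ref{tetra}).

The expression of the quantum product by Hodge integrals is due to Bryan,
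Graber, Okounkov and Pandharipande \cite{BP, OP, BG}. The semipositivity
of the Hodge bundle goes back to Griffiths \cite{Gri}, and its use to
obtain nonnegative Chern numbers is standard \cite{FL}. For the first
Chern class on Hurwitz spaces see \cite{KKZ}. The quantum KdV hierarchy
considered here is that of Buryak and Rossi \cite{BR}, whose
eigenfunctions were studied in \cite{RY}.

The paper is organized as follows. Sect.~\ref{sec_general} fixes notation
and states the results that we quote. In Sect.~\ref{sec_hodge} we expand
the connected correlators and compute the Chern form that gives their
leading terms. In Sect.~\ref{sec_nonspecial} we decide when these terms
are nonzero. Sect.~\ref{sec_positivity} contains the positivity theorems,
and Sect.~\ref{sec_hilbert} treats the Hilbert ring.

\medskip\noindent
{\bf Conventions:} A partition $\lambda=(1^{m_1}2^{m_2}\cdots)$ has size
$|\lambda|$ and length $\ell(\lambda)$, and
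$z_\lambda=\prod_k k^{m_k}m_k!$. For variables $p_1,p_2,\ldots$ we write
$p_\lambda=\prod_i p_{\lambda_i}$. In all counts and integrals, a cover is
weighted by the inverse of the order of its automorphism group.

\section{Generalities}\label{sec_general}

Let $T=(\C^*)^2$ act on $X=\C^2$ with tangent weights $t_1,t_2$, and put
\[
 b=t_1+t_2,\qquad e=-t_1t_2 .
\]
Let $\HH_n$ be the equivariant cohomology of $\Xn$ with scalars extended
to $\Q(t_1,t_2)$. We identify $\HH=\bigoplus_n\HH_n$ with the polynomial
ring in $x_1,x_2,\ldots$, so that $\vac=1$ and the Heisenberg operator
$\fa_{-k}(1_X)$ is multiplication by $x_k$. The classes
$\dd_\lambda=x_\lambda/z_\lambda$ with $|\lambda|=n$ form a basis of
$\HH_n$, and
\[
 (-1)^n\int_{\Xn}\dd_\lambda\dd_\mu
 =\frac{\delta_{\lambda\mu}}{z_\lambda\,e^{\ell(\lambda)}} .
\]

\begin{definition}\label{correlators}
\begin{enumerate}
\item[(i)] A {\em triple of degree $n$} is a triple
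$\Lambda=(\lambda,\mu,\nu)$ of partitions of $n$. Its {\em Euler genus} is
\[
 m(\Lambda)=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]

\item[(ii)] Let $\beta$ be the class of the fibre of the Hilbert--Chow map
over a cycle with one double point and $n-2$ simple points. Using
equivariant Gromov--Witten invariants, put
\[
 \langle\Lambda\rangle=(-1)^n\sum_{d\ge0}q^d\,
 \langle\dd_\lambda,\dd_\mu,\dd_\nu\rangle_{0,3,d\beta},
\]
where only $d=0$ occurs if $n=1$. The {\em quantum product} on $\HH_n$ is
the commutative and associative product
\begin{equation}\label{product}
 \dd_\lambda\star\dd_\mu=\sum_\nu z_\nu\,e^{\ell(\nu)}
 \langle\lambda,\mu,\nu\rangle\,\dd_\nu .
\end{equation}

\item[(iii)] The {\em connected correlators} $h_\Lambda$ are defined by
\begin{equation}\label{connected}
 1+\sum_{n\ge1}\sum_\Lambda\langle\Lambda\rangle\,p_\lambda p'_\mu p''_\nu
 =\exp\Big(\frac1e\sum_{n\ge1}\sum_\Lambda
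 \frac{h_\Lambda}{n}\,p_\lambda p'_\mu p''_\nu\Big),
\end{equation}
where $\Lambda$ runs over the triples of degree $n$.
\end{enumerate}
\end{definition}

At $q=0$ these are the correlators of \cite{Moz}. From now on we write
$q=-\exp(-u)$, so that $0<u<\infty$ corresponds to $-1<q<0$.

\begin{definition}\label{hurwitz}
Let $\Lambda$ be a triple of degree $n$, and let $r\ge0$.
\begin{enumerate}
\item[(i)] The space $\cH^\bullet_r(\Lambda)$ parametrizes the covers
$f:C\to\PP^1$ of degree $n$, with $C$ smooth and possibly disconnected,
which have profiles $\lambda,\mu,\nu$ over $0,1,\infty$, have profile
$(2,1^{n-2})$ over $r$ further distinct ordered points $z_1,\ldots,z_r$,
and are unramified elsewhere. The ramification point over $z_a$ is denoted
by $P_a$. The locus where $C$ is connected is $\cH_r(\Lambda)$.

\item[(ii)] The compactifications by twisted stable maps to $BS_n$ are
denoted by $\bH^\bullet_r(\Lambda)$ and $\bH_r(\Lambda)$. The
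{\em Hodge bundle} $\E$ on them has fibre $H^0(C,\omega_C)$ and Chern
roots $y_i$. On the open part it carries the Hodge metric
$\|\omega\|^2=\frac{\sqrt{-1}}2\int_C\omega\wedge\bar\omega$.
\end{enumerate}
\end{definition}

These compactifications are smooth proper Deligne--Mumford stacks of
dimension $r$, and $z_1,\ldots,z_r$ are local coordinates on the open
part. By the Riemann--Hurwitz formula, the genus $g$ of a cover in
$\cH_r(\Lambda)$ satisfies
\begin{equation}\label{RH}
 2g=m(\Lambda)+r .
\end{equation}

\begin{theorem}\label{quantum}
\begin{enumerate}
\item[{\rm (i)}] Each $\langle\Lambda\rangle$ is a rational function of
$t_1,t_2,q$. Quantum multiplication by $\dd_{(2,1^{n-2})}$ is the operator
\[
 \frac12\sum_{k,l\ge1}\Big(kl\,x_{k+l}\partial_k\partial_l
 +e\,(k+l)\,x_kx_l\partial_{k+l}\Big)
 +b\sum_{k\ge1}\tau_k(u)\,x_k\partial_k ,
\]
where $\partial_k=\partial/\partial x_k$ and
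$\tau_k(u)=\frac k2\big(k\coth\frac{ku}2-\coth\frac u2\big)$.

\item[{\rm (ii)}] Let $c$ be the number of connected components of $C$.
The expansion of $\langle\Lambda\rangle$ at $u=0$ is
\[
 \langle\Lambda\rangle=\sum_{r\ge0}\frac{u^r}{r!}
 \int_{\bH^\bullet_r(\Lambda)}e^{-c}\prod_i\,(e+by_i-y_i^2).
\]
\end{enumerate}
\end{theorem}

Part (i) is proved in \cite{OP}. Part (ii) is the crepant resolution
theorem for $\Xn$ in \cite{BG}, which rests on \cite{BP, OP}. There the
integrand is $(t_1t_2)^{-c}\prod_i(t_1-y_i)(t_2-y_i)$, the variable is
$\theta$ with $q=-\exp(\sqrt{-1}\,\theta)$, and $\dd_\lambda$ is rescaled
by $(\pm\sqrt{-1})^{\,n-\ell(\lambda)}$. The Riemann--Hurwitz formula
turns that statement into (ii) with $u=\pm\sqrt{-1}\,\theta$. The sign is
fixed by $\Lambda=((2),(2),(2))$. In this case (i) gives
$\langle\Lambda\rangle=\frac b{2e}\tanh\frac u2$, while $c_1(\E)$ has
degree $1/4$ on $\bH_1(\Lambda)$.

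\begin{theorem}\label{hodge}
\begin{enumerate}
\item[{\rm (i)}] We have $\prod_i(1-y_i^2)=1$.

\item[{\rm (ii)}] A polynomial of degree $r$ in the Chern forms of the
Hodge metric is integrable on $\cH^\bullet_r(\Lambda)$. On each component,
its integral is the corresponding Chern number of $\E$ on the
compactification.

\item[{\rm (iii)}] Locally on $\cH_r(\Lambda)$, let
$\omega_1,\ldots,\omega_g$ be the normalized holomorphic differentials for
a symplectic basis of $H_1(C,\mathbb Z)$, and let $B$ be their period
matrix. Let $\omega(P_a)$ be the value at $P_a$ of
$\omega/d\sqrt{f-z_a}$, for a fixed choice of the root. Then
\[
 \partial B_{ik}/\partial z_a=\pi\sqrt{-1}\;\omega_i(P_a)\,\omega_k(P_a).
\]
\end{enumerate}
\end{theorem}

Part (i) is Mumford's relation \cite{Mu2}. Part (ii) holds for every
family of nodal curves that is smooth outside a normal crossing divisor
\cite{Mu1, Kol}. Part (iii) is Rauch's formula \cite{Rau}.

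We also need two cases of the Hurwitz existence problem. The first is
from \cite{EKS}. The second is due to Boccara \cite{Boc} (see also
\cite{SX}).

\begin{theorem}\label{existence}
Let $\Lambda=(\lambda,\mu,\nu)$ be a triple of degree $n\ge2$.
\begin{enumerate}
\item[{\rm (i)}] If $\lambda=(n)$ and $m(\Lambda)+r$ is even and
nonnegative, then $\cH_r(\Lambda)\ne\emptyset$.
\item[{\rm (ii)}] If $\lambda=(k,1^{n-k})$ and $m(\Lambda)$ is even and
positive, then $\cH_0(\Lambda)\ne\emptyset$.
\end{enumerate}
\end{theorem}

\section{Hodge integrals and the Bergman kernel}\label{sec_hodge}

In this section we isolate the leading term at $u=0$ of each coefficient
of $h_\Lambda$, and write it as the integral of an explicit nonnegative
density.

Let $M_{l,j}$ be the monomial symmetric function of the $y_i$ indexed by
the partition $(2^l1^j)$. Thus $M_{0,j}=c_j(\E)$. Put
\[
 I_j(\Lambda)=\frac n{j!}\int_{\bH_j(\Lambda)}c_j(\E)\in\Q .
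\]

\begin{lemma}\label{expansion}
Let $m=m(\Lambda)$. Then
\[
 h_\Lambda=\sum_j h_{\Lambda,j}(u)\,b^j e^{(m-j)/2},
\]
where $0\le j\le m$ and $j\equiv m\pmod 2$. Each $h_{\Lambda,j}$ is a
rational function of $q$ with rational coefficients, and
\begin{equation}\label{leading}
 h_{\Lambda,j}(u)=I_j(\Lambda)\,u^j+O(u^{j+2}).
\end{equation}
Moreover, $h_{\Lambda,0}(u)=I_0(\Lambda)$ is constant.
\end{lemma}

\begin{proof}
By Theorem~\ref{hodge}~(ii), the integrals in Theorem~\ref{quantum}~(ii)
can be computed with Chern forms on the open Hurwitz spaces. A cover is a
disjoint union of connected covers, and each $P_a$ lies on exactly one of
them. Away from the measure zero locus where two of the $z_a$ coincide,
the components vary independently. The Hodge bundle is the orthogonal sum
of their Hodge bundles, and the integrand is multiplicative. The
exponential formula and (\ref{connected}) therefore give
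\[
 h_\Lambda=n\sum_{r\ge0}\frac{u^r}{r!}\int_{\bH_r(\Lambda)}
 \prod_{i=1}^g(e+by_i-y_i^2).
\]
The part of degree $r$ of the product is
$\sum_{j+2l=r}(-1)^lb^je^{g-j-l}M_{l,j}$, where $j+l\le g$. By (\ref{RH})
we have $g-j-l=(m-j)/2$. So $h_\Lambda$ has the stated form, with
\[
 h_{\Lambda,j}(u)=n\sum_{l\ge0}\frac{(-1)^lu^{j+2l}}{(j+2l)!}
 \int_{\bH_{j+2l}(\Lambda)}M_{l,j}.
\]
This proves (\ref{leading}). For $l\ge1$ we have $M_{l,0}=0$ by
Theorem~\ref{hodge}~(i), so $h_{\Lambda,0}$ is constant. Finally,
$h_{\Lambda,j}$ is a $\Q$-linear combination of the values of $h_\Lambda$
at finitely many general rational points $(t_1,t_2)$. Hence it is rational
in $q$ by Theorem~\ref{quantum}~(i).
\end{proof}

\begin{definition}
Let $f\in\cH_r(\Lambda)$, and let $\eta_1,\ldots,\eta_g$ be an orthonormal
basis of $H^0(C,\omega_C)$. The {\em Bergman matrix} of $f$ is the
$r\times r$ matrix $G$ with entries
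\[
 G_{aa'}=\sum_{i=1}^g\eta_i(P_a)\,\overline{\eta_i(P_{a'})}.
\]
The cover $f$ is {\em nonspecial} if $P_1,\ldots,P_r$ impose independent
conditions on $H^0(C,\omega_C)$.
\end{definition}

The determinant and the permanent of $G$ do not depend on the basis or on
the choices of square roots.

\begin{lemma}\label{detper}
Let $dA_a=\frac{\sqrt{-1}}2\,dz_a\wedge d\bar z_a$. For every $r\ge0$,
\begin{equation}\label{integral}
 I_r(\Lambda)=\frac n{r!}\Big(\frac\pi4\Big)^r
 \int_{\cH_r(\Lambda)}\det G\cdot\per G\;dA_1\cdots dA_r .
\end{equation}
In particular $I_r(\Lambda)\ge0$, and $I_r(\Lambda)>0$ if and only if
$\cH_r(\Lambda)$ contains a nonspecial cover.
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. In the holomorphic frame
$\omega_1,\ldots,\omega_g$, the Hodge metric has matrix
$Y=\operatorname{Im}B$. Its curvature is
\[
 \Theta=\bar\partial\,(Y^{-1}\partial Y)
 =-\tfrac14\,Y^{-1}d\bar B\wedge Y^{-1}dB .
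\]
Let $v_a$ be the column vector $Y^{-1/2}(\omega_i(P_a))_i$, so that
$G_{aa'}=v_a^{\,t}\,\bar v_{a'}$. Theorem~\ref{hodge}~(iii) says that
$Y^{-1/2}\,dB\,Y^{-1/2}=\pi\sqrt{-1}\sum_av_av_a^{\,t}\,dz_a$. Hence
\[
 Y^{1/2}\,\Theta\,Y^{-1/2}=\frac{\pi^2}4\sum_{a,a'}
 G_{aa'}\;\bar v_{a'}v_a^{\,t}\;dz_a\wedge d\bar z_{a'} .
\]
This is a sum of matrices of rank at most one, whose coefficients are
commuting $2$-forms. Expand the sum of its principal $r\times r$ minors by
the Cauchy--Binet formula. A set of $r$ pairs $(a,a')$ contributes only if
it is the graph of a permutation $\sigma\in S_r$. Its contribution is
\[
 \Big(\frac{\pi^2}4\Big)^r\prod_aG_{a,\sigma(a)}\cdot
 \det\big(G_{a,\sigma(a')}\big)_{a,a'}\cdot
 \bigwedge_a\big(dz_a\wedge d\bar z_{\sigma(a)}\big).
\]
The determinant is $\operatorname{sign}(\sigma)\det G$, and the last
factor is $\operatorname{sign}(\sigma)\bigwedge_a(dz_a\wedge d\bar z_a)$.
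The two signs cancel. Summing over $\sigma$ and multiplying by
$(\sqrt{-1}/2\pi)^r$, we find that the $r$-th Chern form is
\[
 (\pi/4)^r\,\det G\cdot\per G\;dA_1\cdots dA_r .
\]
Now (\ref{integral}) follows from Theorem~\ref{hodge}~(ii).

Up to positive constants, $\det G$ is the squared norm of
$v_1\wedge\cdots\wedge v_r$, and $\per G$ is the squared norm of the
product $v_1\cdots v_r$ in the symmetric algebra. So both are nonnegative.
Since the symmetric algebra is a domain, their product is positive exactly
when $v_1,\ldots,v_r$ are linearly independent, that is, when $f$ is
nonspecial. This is an open condition, which proves the last assertion.
\end{proof}

\section{Nonspecial covers}\label{sec_nonspecial}

In this section we construct nonspecial covers by smoothing nodal ones.
Throughout, $\Delta$ is a small disc with coordinate $s$.

\begin{lemma}\label{limit}
Let $\mathcal C\to\Delta$ be a proper flat family of connected nodal
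curves $C_s$. Let $R_1,\ldots,R_N\subset\mathcal C$ be closed subspaces
which are finite and flat over $\Delta$. If the restriction map
\[
 H^0(C_s,\omega_{C_s})\longrightarrow
 \bigoplus_iH^0\big(R_{i,s},\omega_{C_s}|_{R_{i,s}}\big)
\]
is surjective for $s=0$, then it is surjective for all small $s$.
\end{lemma}

\begin{proof}
The relative dualizing sheaf is a line bundle. Its direct images from
$\mathcal C$ and from the $R_i$ are locally free and commute with base
change. So these maps are the fibres of a map of vector bundles on
$\Delta$, and surjectivity is an open condition.
\end{proof}

\begin{lemma}\label{handle}
Let $r<m(\Lambda)$. If $\cH_r(\Lambda)$ contains a nonspecial cover, then
so does $\cH_{r+2}(\Lambda)$.
\end{lemma}

\begin{proof}
Let $f:C\to\PP^1$ be the given cover. By (\ref{RH}) its genus satisfies
$g>r$. So the space $V$ of holomorphic differentials vanishing at
$P_1,\ldots,P_r$ has dimension $g-r\ge1$. Take $0\ne\omega\in V$. If the
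function $\omega/df$ were constant on the general fibre of $f$, then
$n\omega$ would be the pullback of the trace of $\omega$. This trace is a
holomorphic differential on $\PP^1$, hence zero. So there are two points
$Q,Q'$ over a regular value $z$ of $f$ with
\begin{equation}\label{separate}
 (\omega/df)(Q)\ne(\omega/df)(Q').
\end{equation}

Let $D$ be a small disc around $z$, with coordinate $x$ centred at $z$.
Replace the two sheets of $C$ over $D$ through $Q$ and $Q'$ by the curve
$w^2=x^2-s$. For small $s$ this curve consists of two unramified sheets
near the boundary of $D$, so it glues to the rest of $C$. We obtain a flat
family of covers $C_s\to\PP^1$. The curve $C_0$ is $C$ with $Q$ and $Q'$
identified. For $s\ne0$ the cover lies in $\cH_{r+2}(\Lambda)$, after the
two new branch points $x=\pm\sqrt s$ are ordered. The two new ramification
points form the fibre of $R=\{w=0\}$, which is finite and flat of degree
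two over $\Delta$.

Near the node, $\omega_{C_0}$ is generated by $dx/w$. A section vanishes
on $R_0$ if and only if it is locally $\psi\,dx$ with $\psi$ holomorphic
on $C_0$. Equivalently, it is a holomorphic differential on $C$ whose
ratio to $df$ has the same value at $Q$ and $Q'$. By (\ref{separate}), the
sections vanishing on $R_0$ and at $P_1,\ldots,P_r$ form a hyperplane in
$V$. So the restriction map has kernel of dimension $g-r-1$, source of
dimension $g+1$ and target of dimension $r+2$. It is therefore surjective.
By Lemma~\ref{limit}, the cover $C_s\to\PP^1$ is nonspecial for small
$s\ne0$.
\end{proof}

A {\em splitting} of $\Lambda$ is a triple $\Lambda'$ obtained by
replacing one part $k$ of one of the three partitions by two parts
$k',k''\ge1$ with $k'+k''=k$. Note that $m(\Lambda')=m(\Lambda)-1$.

\begin{lemma}\label{merge}
Let $\Lambda'$ be a splitting of $\Lambda$. If $\cH_r(\Lambda')$ contains
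a nonspecial cover, then so does $\cH_{r+1}(\Lambda)$.
\end{lemma}

\begin{proof}
Let $f:C\to\PP^1$ be the given cover, and let $Q',Q''\in C$ be the points
corresponding to the parts $k',k''$. Let $D$ be a small disc around their
common image, with a centred coordinate $x$. On the surface $vw=s^k$
consider the regular function
\[
 x=\sum_{i=0}^{k'}(-1)^i\binom ki s^{k''i}\,v^{k'-i}
  +\sum_{i=k'+1}^{k}(-1)^i\binom ki s^{k'(k-i)}\,w^{i-k'} .
\]
For $s=0$ this is $v^{k'}+(-1)^kw^{k''}$ on the node $vw=0$. For $s\ne0$
it is
\[
 x=(v-s^{k''})^k/v^{k''},\qquad v\in\C^* .
\]
The latter map has degree $k$ and is totally ramified over $x=0$. It has
exactly one other critical point, which is simple, namely
\[
 P(s):\qquad v=-\frac{k''}{k'}\,s^{k''},\qquad w=-\frac{k'}{k''}\,s^{k'} .
\]
Its critical value is a nonzero constant times $s^{k'k''}$. So for small
$s$ the family is unramified near the boundary of $D$, where it has two
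components, of degrees $k'$ and $k''$.

Use this family to replace the two components of $f^{-1}(D)$ containing
$Q'$ and $Q''$. We obtain a flat family of covers $C_s\to\PP^1$, lying in
$\cH_{r+1}(\Lambda)$ for $s\ne0$. The curve $C_0$ is $C$ with $Q'$ and
$Q''$ identified, and $P(s)$ is a section passing through its node.

Near the node the relative dualizing sheaf is generated by $dv/v$. Hence
restriction to $P(0)$ is the residue at $Q'$. Since $C$ is connected, the
residue is a nonzero functional on $H^0(C_0,\omega_{C_0})$. Its kernel is
$H^0(C,\omega_C)$, on which $P_1,\ldots,P_r$ impose independent
conditions. Thus restriction to $P_1,\ldots,P_r,P(0)$ is surjective, and
Lemma~\ref{limit} completes the proof.
\end{proof}

\begin{definition}\label{nearly}
A triple $\Lambda$ with $m(\Lambda)\ge1$ is {\em nearly realizable} in
each of the following cases:
\begin{enumerate}
\item[(i)] $m(\Lambda)$ is odd and $\cH_1(\Lambda)\ne\emptyset$;
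\item[(ii)] $m(\Lambda)$ is even, and either $\cH_0(\Lambda)\ne\emptyset$
or $\cH_1(\Lambda')\ne\emptyset$ for some splitting $\Lambda'$ of
$\Lambda$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{nonvanishing}
Let $\Lambda$ be a triple, and let $m=m(\Lambda)$.
\begin{enumerate}
\item[{\rm (i)}] The set of $j$ with $I_j(\Lambda)>0$ is either empty or
of the form $\{j_0,j_0+2,\ldots,m\}$.
\item[{\rm (ii)}] If $\Lambda$ is nearly realizable, then
$I_j(\Lambda)>0$ for all $j$ with $1\le j\le m$ and $j\equiv m\pmod2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A nonspecial cover in $\cH_j(\Lambda)$ has $j\le g$. By (\ref{RH}) this
gives $j\le m$ and $j\equiv m\pmod2$. So (i) follows from
Lemmas~\ref{detper} and \ref{handle}.

For (ii), note that every cover with $r=0$ is nonspecial. So is every
cover with $r=1$ and $g\ge1$, because the canonical system has no base
points. If $m$ is odd, this gives $I_1(\Lambda)>0$. If $m$ is even, it
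gives $I_0(\Lambda)>0$ or $I_1(\Lambda')>0$, and in the second case
$I_2(\Lambda)>0$ by Lemma~\ref{merge}. Now apply (i).
\end{proof}

\begin{lemma}\label{realizable}
Let $\Lambda=(\lambda,\mu,\nu)$ satisfy $m(\Lambda)\ge1$. If $\lambda$ has
at most two parts larger than $1$, then $\Lambda$ is nearly realizable.
\end{lemma}

\begin{proof}
None of the three partitions is $(1^n)$, since otherwise
$m(\Lambda)\le0$.

Let $m(\Lambda)$ be odd. If $\lambda=(n)$, use
Theorem~\ref{existence}~(i). Otherwise merge the two largest parts of
$\lambda$. The result is a hook $\tilde\lambda$, and
$(\tilde\lambda,\mu,\nu)$ has even Euler genus $m(\Lambda)+1\ge2$. By
Theorem~\ref{existence}~(ii) there are permutations
$\tilde\sigma_1,\sigma_2,\sigma_3$ of types $\tilde\lambda,\mu,\nu$ which
have product $1$ and generate a transitive group. Write
$\tilde\sigma_1=t\sigma_1$, with $t$ a transposition and $\sigma_1$ of
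type $\lambda$. Then $(t,\sigma_1,\sigma_2,\sigma_3)$ is the monodromy of
a cover in $\cH_1(\Lambda)$.

If $m(\Lambda)$ is even, split a part of $\mu$ and apply the odd case to
the resulting triple.
\end{proof}

\section{The positivity}\label{sec_positivity}

We now combine the last two sections. By the {\em KdV limit} of a
polynomial in $b$ and $e$, with coefficients depending on $u$, we mean its
limit as $u\to0$ after the substitution $b=\eps/u$.

\begin{theorem}\label{kdv}
Let $n\ge1$.
\begin{enumerate}
\item[{\rm (i)}] For every triple $\Lambda$ of degree $n$, the connected
correlator $h_\Lambda$ has a KdV limit. It is
\[
 \bar h_\Lambda=\sum_jI_j(\Lambda)\,\eps^je^{(m(\Lambda)-j)/2}
 \;\in\;\Q_{\ge0}[\eps,e],
\]
with $I_j(\Lambda)$ given by {\rm (\ref{integral})}. If
$\bar h_\Lambda\ne0$, then its degree in $\eps$ is exactly $m(\Lambda)$.

\item[{\rm (ii)}] The structure constants of the quantum product in the
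basis $\dd_\lambda$ have KdV limits in $\Q_{\ge0}[\eps,e]$. They define a
commutative and associative product $\circ$ on the free
$\Q[\eps,e]$-module $\mathcal A_n$ with this basis. At $\eps=0$, $e=1$, it
is the centre of $\Q[S_n]$ with its basis of class sums.

\item[{\rm (iii)}] Multiplication by $\dd_{(2,1^{n-2})}$ in $\mathcal A_n$
is the operator
\[
 \frac12\sum_{k,l\ge1}\Big(kl\,x_{k+l}\partial_k\partial_l
 +e\,(k+l)\,x_kx_l\partial_{k+l}\Big)
 +\frac\eps{12}\sum_{k\ge1}(k^3-k)\,x_k\partial_k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{leading}), $h_{\Lambda,j}(u)\,(\eps/u)^j$ tends to
$I_j(\Lambda)\,\eps^j$. So (i) follows from Lemma~\ref{detper} and
Theorem~\ref{nonvanishing}~(i).

By (\ref{connected}), $\langle\lambda,\mu,\nu\rangle$ is a combination,
with nonnegative rational coefficients, of products
$e^{-c}h_{\Lambda_1}\cdots h_{\Lambda_c}$. Here the parts of
$\lambda,\mu,\nu$ are distributed among the triples $\Lambda_i$, so
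$c\le\ell(\nu)$. Hence the structure constants in (\ref{product}) are
polynomials with nonnegative coefficients in $e$ and the $h_{\Lambda_i}$.
Their limits exist and are nonnegative by (i). Commutativity and
associativity are polynomial identities, and so pass to the limit. At
$\eps=0$, $e=1$, the limit of $\langle\lambda,\mu,\nu\rangle$ is $1/n!$
times the number of triples of permutations of types $\lambda,\mu,\nu$
with product $1$. Multiplying by $z_\nu$ gives the structure constant of
the class sums. This proves (ii).

Part (iii) follows from Theorem~\ref{quantum}~(i), because
$\tau_k(u)=\frac{k^3-k}{12}\,u+O(u^3)$.
\end{proof}

Up to rescaling and the addition of a function of $n$, the operator in
(iii) is the cubic Hamiltonian of the quantum KdV hierarchy \cite{BR, RY}.

For $u>0$ the inequalities $I_j(\Lambda)\ge0$ are not enough, since the
higher terms in (\ref{leading}) can be negative. Here the strict
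inequalities of Sect.~\ref{sec_nonspecial} are needed.

\begin{theorem}\label{interval}
Let $\Lambda$ be nearly realizable, and let $m=m(\Lambda)$. There is a
$u_0>0$ such that, for $0<u<u_0$, the polynomial $h_\Lambda$ in $b$ and
$e$ has nonnegative coefficients. Moreover, the coefficient of
$b^je^{(m-j)/2}$ is then positive for every $j$ with $1\le j\le m$ and
$j\equiv m\pmod2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{expansion}, the coefficient with $j=0$, if it occurs, is the
constant $I_0(\Lambda)\ge0$. Each of the finitely many other coefficients
is a real analytic function near $u=0$ with leading term
$I_j(\Lambda)u^j$. This term is positive for $u>0$ by
Theorem~\ref{nonvanishing}~(ii).
\end{proof}

\begin{corollary}\label{twoparts}
For every $n$ there is a $q_n$ with $-1<q_n<0$ and the following property.
Let $\lambda,\mu,\nu$ be partitions of $n$, and suppose that $\lambda$ has
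at most two parts larger than $1$. Then, for $-1<q<q_n$, both
$h_{\lambda\mu\nu}$ and the coefficient of $\dd_\nu$ in
$\dd_\lambda\star\dd_\mu$ are polynomials in $b$ and $e$ with nonnegative
coefficients.
\end{corollary}

\begin{proof}
There are finitely many triples of degree at most $n$ whose first
partition has at most two parts larger than $1$. If such a triple has
Euler genus at most $0$, its connected correlator is a nonnegative
constant by Lemma~\ref{expansion}. To the others we apply
Lemma~\ref{realizable} and Theorem~\ref{interval}, and we take the
smallest $u_0$. As in the proof of Theorem~\ref{kdv}, the structure
constants of $\dd_\lambda\star\dd_\mu$ are polynomials with nonnegative
coefficients in $e$ and these connected correlators.
\end{proof}

If every triple of positive Euler genus is nearly realizable, the same
proof removes the restriction on $\lambda$. We do not prove this
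existence statement.

\begin{remark}
Let $\Lambda=((3),(3),(3))$. Theorem~\ref{quantum}~(i) and associativity
give
\[
 h_\Lambda=e+\tfrac13\,\tau_3(u)\big(\tau_3(u)-\tau_2(u)\big)\,b^2 .
\]
At $u=\infty$ this is $e+2b^2$, and its KdV limit is $e+\eps^2$.
\end{remark}

\begin{remark}\label{tetra}
The functions $h_{\Lambda,j}(u)$ need not be increasing, so the
$b$-conjecture cannot be deduced from Theorem~\ref{interval} by
monotonicity. Take $\Lambda=((2,2,2),(3,3),(3,3))$, of Euler genus $1$.
The rotation group of the tetrahedron, acting on the six edges, realizes
the splitting $((2,2,1,1),(3,3),(3,3))$. Hence
$\cH_1(\Lambda)\ne\emptyset$, and $h_{\Lambda,1}(u)>0$ for small $u>0$. On
the other hand, $h_{\Lambda,1}(\infty)$ counts the rooted hypermaps of
type $\Lambda$ on the real projective plane \cite{GJ}. The double cover of
such a hypermap would be a tetrahedron with an antipodal symmetry. So
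$h_{\Lambda,1}(\infty)=0$.
\end{remark}

\section{The KdV Hilbert ring}\label{sec_hilbert}

In this section we assemble the algebras $\mathcal A_n$ into one ring,
following \cite{LQW} and the construction of Ivanov and Kerov \cite{IK}
for the symmetric groups. The point is that the positivity of
Theorem~\ref{kdv} survives.

Identify the product $\prod_{n\ge0}\mathcal A_n$, with its componentwise
multiplication $\circ$, with the space of formal series in
$x_1,x_2,\ldots$, where $\deg x_k=k$ and $\mathcal A_0=\Q[\eps,e]$.

\begin{definition}
For a partition $\rho$, put $\fa_\rho=\exp(x_1)\,x_\rho$. Its component in
$\mathcal A_n$ is
\[
 \fa_\rho(n)=\frac{\fa_{-1}(1_X)^{n-|\rho|}}{(n-|\rho|)!}\,
 \prod_i\fa_{-\rho_i}(1_X)\,\vac
\]
for $n\ge|\rho|$, and is zero otherwise. The {\em KdV Hilbert ring}
$\mathfrak H$ is the $\Q[\eps,e]$-span of the $\fa_\rho$.
\end{definition}

The $\fa_\rho$ are linearly independent because the $x_\rho$ are. The
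next theorem shows in particular that $\mathfrak H$ is closed under
$\circ$.

\begin{theorem}\label{stable}
\begin{enumerate}
\item[{\rm (i)}] For all partitions $\rho$ and $\sigma$,
\[
 \fa_\rho\circ\fa_\sigma=\fa_{\rho\cup\sigma}
 +\sum_{|\nu|<|\rho|+|\sigma|}d_{\rho\sigma}^\nu\,\fa_\nu,
 \qquad d_{\rho\sigma}^\nu\in\Q_{\ge0}[\eps,e].
\]

\item[{\rm (ii)}] The ring $\mathfrak H$ is the polynomial algebra over
$\Q[\eps,e]$ on the elements $\fa_{(k)}$, $k\ge1$.

\item[{\rm (iii)}] Multiplication by $\fa_\rho$ acts on all the
$\mathcal A_n$ as a single normally ordered differential operator in the
$x_k$ and $\partial_k$, with coefficients in $\Q_{\ge0}[\eps,e]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Phi(p)=\sum_\lambda p_\lambda\dd_\lambda=\exp(\sum_kp_kx_k/k)$ and
\[
 F(p,p')=\sum_{n\ge1}\sum_\Lambda\frac{\bar h_\Lambda}n\,
 e^{\ell(\nu)-1}\,p_\lambda\,p'_\mu\,x_\nu .
\]
The coefficients of $F$ lie in $\Q_{\ge0}[\eps,e]$ by Theorem~\ref{kdv}.
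By (\ref{product}) and (\ref{connected}),
\begin{equation}\label{generating}
 \Phi(p)\circ\Phi(p')=\exp F(p,p').
\end{equation}
Let $\delta=(1,0,0,\ldots)$. In each degree in $x$ both sides are
polynomials in $p$ and $p'$, so we may shift $p$ and $p'$ by $\delta$.
Note that $\Phi(p+\delta)=\sum_\rho p_\rho\,\fa_\rho/z_\rho$.

A monomial $p_\rho p'_\sigma x_\nu$ of $F(p+\delta,p'+\delta)$ comes from
the triple $\Lambda=(\lambda,\mu,\nu)$ in which $\lambda$ and $\mu$ are
obtained from $\rho$ and $\sigma$ by adding parts equal to $1$. The
condition $m(\Lambda)\ge0$ reads
\[
 |\nu|\le|\rho|+|\sigma|+2-\ell(\rho)-\ell(\sigma)-\ell(\nu).
\]
If $\rho$ and $\sigma$ are both empty, this forces $\nu=(1)$, and the term
is $x_1$. Otherwise $|\nu|\le|\rho|+|\sigma|$. Equality requires
$\ell(\rho)+\ell(\sigma)=\ell(\nu)=1$. Then $\Lambda$ is $((k),(1^k),(k))$
or $((1^k),(k),(k))$, and $\bar h_\Lambda=1$. Therefore
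\[
 F(p+\delta,p'+\delta)=x_1+\sum_k\frac{(p_k+p'_k)\,x_k}k+F_1,
\]
where $F_1$ has coefficients in $\Q_{\ge0}[\eps,e]$ and involves only
monomials with $|\nu|<|\rho|+|\sigma|$. Taking the coefficient of
$p_\rho p'_\sigma$ in the shifted form of (\ref{generating}) proves (i).

By (i), the product $\fa_{(\rho_1)}\circ\fa_{(\rho_2)}\circ\cdots$ equals
$\fa_\rho$ plus a combination of the $\fa_\nu$ with $|\nu|<|\rho|$. So
these products form a basis of $\mathfrak H$, which is (ii).

Since $\Phi(\delta)$ is the unit, (\ref{generating}) gives
$\exp F(\delta,p')=\Phi(p')$. Hence
\[
 \Phi(p+\delta)\circ\Phi(p')
 =\exp\big(F(p+\delta,p')-F(\delta,p')\big)\,\Phi(p').
\]
The exponent is the part of $F(p+\delta,p')$ of positive degree in $p$, so
it has nonnegative coefficients. We have $p'_k\Phi(p')=k\,\partial_k
\Phi(p')$. Thus multiplication by $\Phi(p+\delta)$ is obtained from the
exponential by replacing each $p'_k$ with $k\,\partial_k$, placed to the
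right of the $x$'s. Taking the coefficient of $p_\rho$ proves (iii).
\end{proof}

\begin{thebibliography}{BSTV}

\bibitem[BD]{BD} H. Ben Dali, {\em Integrality in the Matching-Jack
conjecture and the Farahat--Higman algebra}, Trans. Amer. Math. Soc.
{\bf 376} (2023).

\bibitem[Boc]{Boc} G. Boccara, {\em Cycles comme produit de deux
permutations de classes donn\'ees}, Discrete Math. {\bf 38} (1982),
129--142.

\bibitem[BSTV]{BSTV} G. Bonelli, A. Sciarappa, A. Tanzini, P. Vasko,
{\em Six-dimensional supersymmetric gauge theories, quantum cohomology of
instanton moduli spaces and $gl(N)$ quantum intermediate long wave
hydrodynamics}, J. High Energy Phys. (2014), no.~7.

\bibitem[BG]{BG} J. Bryan, T. Graber, {\em The crepant resolution
conjecture}, in: Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure
Math. {\bf 80} (2009), 23--42.

\bibitem[BP]{BP} J. Bryan, R. Pandharipande, {\em The local Gromov--Witten
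theory of curves}, J. Amer. Math. Soc. {\bf 21} (2008), 101--136.

\bibitem[BR]{BR} A. Buryak, P. Rossi, {\em Double ramification cycles and
quantum integrable systems}, Lett. Math. Phys. {\bf 106} (2016), 289--317.

\bibitem[CD]{CD} G. Chapuy, M. Do\l\k ega, {\em Non-orientable branched
coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack
expansions}, Adv. Math. {\bf 409} (2022).

\bibitem[DF]{DF} M. Do\l\k ega, V. F\'eray, {\em Cumulants of Jack
symmetric functions and the $b$-conjecture}, Trans. Amer. Math. Soc.
{\bf 369} (2017).

\bibitem[EKS]{EKS} A. Edmonds, R. Kulkarni, R. Stong, {\em Realizability
of branched coverings of surfaces}, Trans. Amer. Math. Soc. {\bf 282}
(1984), 773--790.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, {\em Positive polynomials for
ample vector bundles}, Ann. of Math. {\bf 118} (1983), 35--60.

\bibitem[GJ]{GJ} I. Goulden, D. Jackson, {\em Connection coefficients,
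matchings, maps and combinatorial conjectures for Jack symmetric
functions}, Trans. Amer. Math. Soc. {\bf 348} (1996), 873--892.

\bibitem[Gri]{Gri} P. Griffiths, {\em Periods of integrals on algebraic
manifolds III}, Publ. Math. IH\'ES {\bf 38} (1970), 125--180.

\bibitem[Gro]{Gro} I. Grojnowski, {\em Instantons and affine algebras I:
the Hilbert scheme and vertex operators}, Math. Res. Lett. {\bf 3} (1996),
275--291.

\bibitem[IK]{IK} V. Ivanov, S. Kerov, {\em The algebra of conjugacy
classes in symmetric groups and partial permutations}, J. Math. Sci.
{\bf 107} (2001).

\bibitem[KKZ]{KKZ} A. Kokotov, D. Korotkin, P. Zograf, {\em Isomonodromic
tau function on the space of admissible covers}, Adv. Math. {\bf 227}
(2011), 586--600.

\bibitem[Kol]{Kol} J. Koll\'ar, {\em Subadditivity of the Kodaira
dimension: fibers of general type}, in: Algebraic Geometry, Sendai 1985,
Adv. Stud. Pure Math. {\bf 10} (1987), 361--398.

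\bibitem[Leh]{Leh} M. Lehn, {\em Chern classes of tautological sheaves on
Hilbert schemes of points on surfaces}, Invent. Math. {\bf 136} (1999),
157--207.

\bibitem[LS]{LS} M. Lehn, C. Sorger, {\em The cup product of Hilbert
schemes for K3 surfaces}, Invent. Math. {\bf 152} (2003), 305--329.

\bibitem[LQW]{LQW} W.-P. Li, Z. Qin, W. Wang, {\em Stability of the
cohomology rings of Hilbert schemes of points on surfaces}, J. Reine
Angew. Math. {\bf 554} (2003), 217--234.

\bibitem[LSh]{LSh} W.-P. Li, Z. Shi, {\em The canonical class and Chern
character operators on Hilbert schemes of points}, arXiv:2610.14491.

\bibitem[Moz]{Moz} S. Mozgovoy, {\em Refined $b$-conjecture, Hurwitz
theory and Hilbert schemes}, arXiv:2612.06115.

\bibitem[Mu1]{Mu1} D. Mumford, {\em Hirzebruch's proportionality theorem
in the non-compact case}, Invent. Math. {\bf 42} (1977), 239--272.

\bibitem[Mu2]{Mu2} D. Mumford, {\em Towards an enumerative geometry of the
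moduli space of curves}, in: Arithmetic and Geometry II, Progr. Math.
{\bf 36} (1983), 271--328.

\bibitem[Nak]{Nak} H. Nakajima, {\em Heisenberg algebra and Hilbert
schemes of points on projective surfaces}, Ann. of Math. {\bf 145} (1997),
379--388.

\bibitem[OP]{OP} A. Okounkov, R. Pandharipande, {\em Quantum cohomology of
the Hilbert scheme of points in the plane}, Invent. Math. {\bf 179}
(2010), 523--557.

\bibitem[Rau]{Rau} H. Rauch, {\em Weierstrass points, branch points, and
moduli of Riemann surfaces}, Comm. Pure Appl. Math. {\bf 12} (1959),
543--560.

\bibitem[RY]{RY} G. Ruzza, D. Yang, {\em On the spectral problem of the
quantum KdV hierarchy}, J. Phys. A {\bf 54} (2021).

\bibitem[Sni]{Sni} P. \'Sniady, {\em Asymptotics of Jack characters},
J. Combin. Theory Ser. A {\bf 166} (2019), 91--143.

\bibitem[SX]{SX} J. Song, B. Xu, {\em On rational functions with more than
three branch points}, Algebra Colloq. {\bf 27} (2020).

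\bibitem[Thi]{Thi} J.-Y. Thibon, {\em An operator $b$-positivity
conjecture for Jack characters}, arXiv:2611.26439.

\bibitem[Vas]{Vas} E. Vasserot, {\em Sur l'anneau de cohomologie du
sch\'ema de Hilbert de $\C^2$}, C. R. Acad. Sci. Paris S\'er. I {\bf 332}
(2001), 7--12.

\end{thebibliography}
\end{document}
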